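\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\home}{home}
\DeclareMathOperator{\tail}{tail}
\DeclareMathOperator{\diam}{diam}
\newcommand{\st}{{\ast}}

\title{A Short Proof of Almost Tight Bounds for Tree Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Petruschka, Petruschka and Tzalik (2026) that an $\alpha$-Ramsey tree cover with $k$ trees can be converted into a $3\alpha$-tree cover with $O(\sqrt{k})$ trees.
The original proof solves a bipartite labeling problem and applies the solution recursively.
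Ours is a single explicit construction, with no induction and no auxiliary problem.
The given trees get binary names, the new trees are indexed by half-erased suffixes of names, and each point chooses its place in all of them in one greedy pass.
Fewer than $11\sqrt{k}$ trees are used, and a small change lowers the distortion to $2\alpha+1$.
\end{abstract}

\paragraph{AI disclosure.}
This note, including its proofs, was written by an AI system.

\section{Introduction}

A \emph{tree cover} represents a metric by a few trees, so that every distance can be read off approximately from one of them.
Throughout, $(X,d_X)$ is a metric space with $n$ points, and we use the terminology of~\cite{PPT26}.

\begin{definition}
Let $T$ be an edge-weighted tree in which the points $x\in X$ occupy distinct nodes $T(x)$; other nodes are allowed.
Write $d_T(x,y)$ for the distance between $T(x)$ and $T(y)$.
We call $T$ \emph{dominating} if $d_T\geq d_X$ on all pairs, and say that it has \emph{distortion} $\alpha$ for $x,y$ if $d_T(x,y)\leq\alpha\, d_X(x,y)$.
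\end{definition}

\begin{definition}
An \emph{$\alpha$-tree cover} is a family of dominating trees that contains, for each pair of points, a tree with distortion $\alpha$ for that pair.
The cover is \emph{Ramsey} if each point $x$ has a \emph{home tree} $T_{\home(x)}$ in the family with distortion $\alpha$ for all pairs containing $x$.
\end{definition}

A single tree may need distortion $\Omega(n)$~\cite{RR98}.
Bartal, Fandina and Neiman showed that a few trees do much better, even under the Ramsey requirement.

\begin{theorem}[\cite{BFN22}]\label{thm:bfn}
For each $k\geq1$, any metric on $n$ points has a Ramsey tree cover with $k$ trees and distortion $O\bigl(n^{1/k}(\log n)^{1-1/k}\bigr)$.
\end{theorem}

The exponent $1/k$ is optimal for Ramsey covers~\cite{BFN22}.
For general covers, Chen, Tan and Xu~\cite{CTX26} proved a lower bound of $\Omega_k(n^{1/2^{k-1}})$, and Chen, Huang, Tan and Xu~\cite{CHTX26} proved $\Omega_k(n^{1/(k-1)^2})$ for $k\geq3$.
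Petruschka, Petruschka and Tzalik~\cite{PPT26} then showed that $1/k^2$ is the correct order of the exponent, by a reduction from Ramsey covers.
We give a simpler proof of their reduction, stated here with an explicit constant in place of their $O(\sqrt{k})$.

\begin{theorem}[Main Result; cf.~\cite{PPT26}]\label{thm:main}
Any $\alpha$-Ramsey tree cover of $(X,d_X)$ with $k$ trees can be converted into a $3\alpha$-tree cover of $(X,d_X)$ with fewer than $11\sqrt{k}$ trees.
\end{theorem}

Section~\ref{sec:proof} contains the whole proof and uses no outside result.
As in~\cite{PPT26}, a bound for all metrics follows.
For $k\geq 11$, apply Theorem~\ref{thm:main} to the cover of Theorem~\ref{thm:bfn} with $\lfloor (k/11)^2\rfloor$ trees; for smaller $k$, use Theorem~\ref{thm:bfn} directly.

\begin{corollary}[\cite{PPT26}]
There is a constant $c$ such that, for each $k\geq1$, any metric on $n$ points has a tree cover with $k$ trees and distortion $O(n^{c/k^2}\log n)$.
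\end{corollary}

\paragraph{Relation to the original proof.}
The proof in~\cite{PPT26}, the only earlier one we know of, has three stages.
It translates the theorem into a labeling problem about pivots.
It solves a bipartite version of that problem on a matrix of trees, with a different procedure for each side.
It then solves the general version by induction, halving the set of trees and merging the resulting labelings; this gives at most $15\lceil\sqrt{2k}\rceil$ trees.

Our proof is derived from theirs, and owes to it the re-embedding of $X$ into copies of the union of the trees, inequality~\eqref{eq:three}, and the greedy choice of rows and columns, which appear here as the two halves of a string.
We break the symmetry within a pair by the first bit at which two names differ.
This is a classical device (see, e.g.,~\cite{CV86}), and the bit corresponds to the level at which their recursion separates the pair.
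The new step is to index the output trees by \emph{masks}, which overwrite part of a name.
A mask acts on all names at once, so there are no subproblems to define or merge: every point follows the same rule, and one short claim verifies it.

Section~\ref{sec:warmup} illustrates the rule on an example.
For the rest of the note, fix an $\alpha$-Ramsey tree cover of $X$ with $k$ trees, together with its map $\home$.

\section{Warm-up: Three Points}\label{sec:warmup}

Suppose that the given trees are named by $5$-bit strings.
Each new tree contains a copy of every given tree, and each point must choose one of these copies to sit in.
The new trees are indexed by masks such as $1\st1\st$.
By default, a point writes the mask over the end of the name of its home, treating stars as transparent, and sits in the tree with the resulting name.

Let $x$ be closer to $z$ than to $y$, let $y$ and $z$ follow the default, and suppose that
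\[
\home(x)=0\,0110,\qquad \home(z)=0\,1011,\qquad \home(y)=0\,1110 .
\]
The masks $1\st1\st$ and $\st0\st1$ both leave $z$ at home, so $x$ reserves these two masks for joining $z$ there.
Next, $x$ would like to join $y$ using $1\st1\st$ and $\st1\st0$, but the first of these is taken.
The collision means that the suffixes $1011$ and $1110$ already agree in half of their positions.
Hence the \emph{other} mask reserved for $z$, namely $\st0\st1$, turns $0\,1110$ into $0\,1011$.
Under this mask, $y$ comes by default to the home of $z$, where $x$ already sits.
Since $z$ is near $x$, that tree serves the pair $x,y$ well, and $x$ can simply skip $y$.

\section{Proof of Main Theorem~\ref{thm:main}}\label{sec:proof}

Let $L=\lceil\log_2k\rceil$.
Repeating some trees if necessary, index the given trees as $T_a$ with $a\in\{0,1\}^L$.
We call these strings \emph{names} and order them lexicographically.

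Join disjoint copies of the $T_a$ into one tree $F$, using edges of weight $\diam(X)$.
Each new tree will be a copy of $F$ in which every point $x$ is \emph{sent} to some $T_a$, meaning that it occupies the node $T_a(x)$.
However the points are sent, they occupy distinct nodes and the result is dominating: each $T_a$ is dominating, and a path between two different ones has length at least $\diam(X)$.

Suppose that $x$ and $y$ are both sent to the home tree $T$ of a point $z$ with $d_X(x,z)\leq d_X(x,y)$.
Then $d_X(z,y)\leq 2d_X(x,y)$, so their distance in this copy of $F$ is
\begin{equation}\label{eq:three}
d_T(x,y)\leq d_T(x,z)+d_T(z,y)\leq\alpha\bigl(d_X(x,z)+d_X(z,y)\bigr)\leq3\alpha\, d_X(x,y).
\end{equation}
It remains to arrange such a meeting for every pair.

\subsection{The construction}

A \emph{mask} is a string of length at most $L$, possibly empty, in which bits and stars alternate.
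For a mask $\mu$ and a name $a$, let $\mu(a)$ be the name obtained by writing $\mu$ over the last $|\mu|$ bits of $a$, where a star leaves the bit under it unchanged.
The cover has one copy $F_\mu$ of $F$ for each mask $\mu$.
Since $2^{L-1}<k$, the number of masks is at most
\[
\sum_{t=0}^{L}\bigl(2^{\lfloor t/2\rfloor}+2^{\lceil t/2\rceil}\bigr)
\leq 3\sum_{t=0}^{L}2^{(t-1)/2}
<\frac{3\sqrt{k}}{1-2^{-1/2}}
<11\sqrt{k}.
\]

When $\home(x)<\home(z)$, let $\tail(x,z)$ be the suffix of $\home(z)$ that starts at the first bit where the two names differ.
The two \emph{halves} of this nonempty string are the masks obtained by putting stars in all its odd positions, or in all its even positions.
Every point $x$, independently of the others, applies the following rule.

\begin{quote}
Scan the points $z$ with $\home(z)>\home(x)$, from the nearest to $x$ to the farthest, breaking ties arbitrarily.
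If $x$ has not yet reserved either half of $\tail(x,z)$, it \emph{reserves} both halves for $z$.

Then, in each $F_\mu$, send $x$ to $T_{\home(z)}$ if $x$ reserved $\mu$ for $z$, and to $T_{\mu(\home(x))}$ if $x$ did not reserve $\mu$.
\end{quote}

\subsection{Every pair meets}

By~\eqref{eq:three}, the following claim completes the proof of Theorem~\ref{thm:main}.

\begin{claim}\label{claim:meet}
Let $\home(x)\leq\home(y)$.
There are a mask $\mu$ and a point $z$ with $d_X(x,z)\leq d_X(x,y)$ such that $F_\mu$ sends both $x$ and $y$ to $T_{\home(z)}$.
\end{claim}

\begin{proof}
If the homes are equal, take $z=x$ and the empty mask, which is never reserved.

Otherwise, write $\home(y)=uw$ with $w=\tail(x,y)$.
Just after $x$ scans $y$, at least one half of $w$ has been reserved by $x$ for some point $z$, possibly $y$ itself.
By the scanning order, $d_X(x,z)\leq d_X(x,y)$.
This half is also a half of $w'=\tail(x,z)$, so $w$ and $w'$ have the same length $t$ and agree in all positions of one parity.
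The first $L-t$ bits of $\home(z)$ are those of $\home(x)$, so $\home(z)=uw'$.
Let $\mu$ be the other half of $w'$.
It holds the bits of $w'$ in the positions of the other parity, and therefore
\[
\mu(\home(y))=\mu(uw)=uw'=\home(z).
\]
Since $x$ reserved both halves of $w'$ for $z$, the tree $F_\mu$ sends $x$ to $T_{\home(z)}$.
A point scans only points with larger home names, so it reserves a mask of length $t$ only if the $t$-th bit from the end of its own home name is $0$.
For $y$, this is the first bit of $w$, which is $1$.
Hence $y$ did not reserve $\mu$, and $F_\mu$ sends $y$ to $T_{\mu(\home(y))}=T_{\home(z)}$ as well.
\end{proof}

\begin{remark}[Distortion $2\alpha+1$]
The standard trick of attaching a point to a nearby one improves the distortion.
Whenever $x$ reserved $\mu$ for $z$, place $x$ in $F_\mu$ at a new leaf, joined to the node $T_{\home(z)}(z)$ by an edge of weight $d_X(x,z)$.
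To check domination, put $\hat x=z$ in this case and $\hat x=x$ otherwise.
Distinct points $x,y$ sent to the same $T_a$ are now at distance
\[
d_X(x,\hat x)+d_{T_a}(\hat x,\hat y)+d_X(\hat y,y)\geq d_X(x,y),
\]
and all other pairs are still at distance at least $\diam(X)$.
Pairs with equal homes keep distortion $\alpha$.
For the remaining pairs, the proof of Claim~\ref{claim:meet} gives a mask that $x$ reserved for $z$ and that $y$ did not reserve.
In its tree, the distance between $x$ and $y$ is at most $d_X(x,z)+\alpha\, d_X(z,y)\leq(2\alpha+1)\,d_X(x,y)$.
\end{remark}

\end{document}
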